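\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\title{A Short Proof of the Classification of Convex Bodies\\by their Contact and Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a planar convex body. The finite families of translates of $A$ define three classes of graphs: intersection graphs, unit distance graphs, and contact graphs. Aamand, Abrahamsen, Knudsen, and Rasmussen proved that, among bodies with the unique regular triangle constructibility property, each of these classes determines the difference body $A-A$ up to a linear map, and is determined by it.

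We give a short proof of their theorem. For contact and unit distance graphs, we lean rigid beams against a rigid cross and take a limit. Intersection graphs reduce to the same argument by one application of the pigeonhole principle.
\end{abstract}

\section{Introduction}

Let $A\subset\R^2$ be a \emph{convex body}, that is, a compact convex set with non-empty interior, and take a finite set of translates of $A$ as the vertices of a graph. Joining the translates that meet gives an \emph{intersection graph} of $A$. Joining only those that \emph{touch}, meaning that they meet while their interiors do not, gives a \emph{unit distance graph}. If no two of the interiors meet, the two graphs coincide and are called a \emph{contact graph}. We write $I(A)$, $U(A)$, and $C(A)$ for the three resulting classes of graphs, taken up to isomorphism.

Aamand, Abrahamsen, Knudsen, and Rasmussen~\cite{aakr} asked how much of the shape of $A$ these classes retain. They answered the question for bodies with the \emph{URTC property} (unique regular triangle constructibility), which says that whenever two translates touch, exactly two further translates touch them both. All strictly convex bodies have this property~\cite{geher}. The purpose of this paper is to give a simpler proof of their main result.

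\begin{theorem}[\cite{aakr}]\label{thm:main}
For convex bodies $A$ and $B$ with the URTC property, each of the identities $I(A)=I(B)$, $U(A)=U(B)$, and $C(A)=C(B)$ is equivalent to the following condition: $B$ has a linear image $B'$ such that, in every direction, a longest segment in $A$ has the same length as a longest segment in $B'$.
\end{theorem}

Our proof gives slightly more. The condition already follows from any one of the inclusions $I(A)\subseteq I(B)$, $U(A)\subseteq U(B)$, and $C(A)\subseteq C(B)$, and only $B$ needs the URTC property. Apart from elementary convexity and compactness, the only result we use is Brouwer's fixed point theorem in the plane.

\subsection{Other Related Work}

The closest earlier work is the original proof~\cite{aakr}, and we keep its plan. Passing to a symmetric body, measuring a rigid piece of lattice with long rigid beams, and reducing intersection graphs to contact graphs through a limit of near-packings are all ideas from that paper. What changes is how the two main steps are carried out.

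For contact graphs, the original proof first selects a finite set of directions, using four lemmas on lengths of longest segments. It then encloses each beam in a hexagonal frame and builds connectors from the ends of the beam to the frame. We use a single cross as the frame and place each beam so that it touches the cross directly. Neither connectors nor a selection of directions is needed. For intersection graphs, the original proof builds a gadget from nested cycles and radial paths and controls its drawings by planarity, area, extremality, and winding number arguments. We replace all of this by a pigeonhole argument on shifted copies of a point set.

The rigidity of chains of unit triangles is a classical tool from the study of maps preserving unit distance, which goes back to Beckman and Quarles~\cite{bq}. Geh\'er~\cite{geher} introduced the URTC property and used such chains to show that a map of a whole URTC plane to itself that preserves unit distance is an affine isometry. We do not use his theorem, as we only have maps defined on finite packings. Abrahamsen and Walczak~\cite{aw} classified smooth convex bodies by the intersection graphs of their homothets and of their similar copies. They too force near-contacts by using many vertices and obtain an affine map as a limit, but their constructions rely on scaling.

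\subsection{Preliminaries}

\subsubsection{Translates as Points of a Normed Plane}
For a convex body $A$, let $\norm{\cdot}{A}$ be the norm whose unit ball is the difference body $A-A=\{a-a'\mid a,a'\in A\}$. (For symmetric $A$, this is half the norm used in~\cite{aakr}.) The translates $A+x$ and $A+y$ meet exactly when $x-y\in A-A$. Their interiors meet exactly when $x-y\in A^\circ-A^\circ$. The latter set is open, convex, and dense in $A-A$, so it is the interior of $A-A$. Hence
\begin{equation}\label{eq:dictionary}
A+x\text{ and }A+y\text{ meet}\iff\norm{x-y}{A}\le 1,
\qquad
\text{they touch}\iff\norm{x-y}{A}=1.
\end{equation}
We may therefore regard all our graphs as graphs on finite point sets. A set of points is \emph{compatible with $A$} if distinct points of it have distance at least $1$ in $\norm{\cdot}{A}$. The finite compatible sets are those that give contact graphs. For $X,Y\subset\R^2$ we write $d_A(X,Y)=\inf\{\norm{x-y}{A}\mid x\in X,\ y\in Y\}$.

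\subsubsection{The URTC Property}
By~\eqref{eq:dictionary}, a body $B$ has the URTC property if and only if, whenever $\norm{x-y}{B}=1$, exactly two points $z$ satisfy $\norm{z-x}{B}=\norm{z-y}{B}=1$. The reflection $z\mapsto x+y-z$ permutes these two points. It fixes neither, since the midpoint of $x$ and $y$ is at distance $1/2$ from $x$. Thus \emph{the two points have sum $x+y$}.

\subsubsection{The Poincar\'e--Miranda Theorem}
We use the following form of Brouwer's theorem~\cite{miranda}. \emph{If $F,G\colon[0,n]^2\to\R$ are continuous and satisfy $F(0,t)\le 0\le F(n,t)$ and $G(s,0)\le 0\le G(s,n)$ for all $s,t\in[0,n]$, then $F$ and $G$ have a common zero.} Indeed, the map sending $(s,t)$ to the point of the square nearest to $(s-F(s,t),\,t-G(s,t))$ has a fixed point, and the sign conditions force $F=G=0$ there.

\subsection{Structure of the Paper}

Section~\ref{sec:suff} restates the condition of Theorem~\ref{thm:main} in terms of norms and shows that it is sufficient. Section~\ref{sec:reduce} derives its necessity from the two theorems below, which correspond to Theorems~2 and~3 in the arXiv version of~\cite{aakr}.

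Given convex bodies $A$ and $B$, an \emph{embedding} of a set $P\subset\R^2$ will mean an injective map $g\colon P\to\R^2$ such that $\norm{g(p)-g(q)}{B}=1$ whenever $\norm{p-q}{A}=1$. In Section~\ref{sec:contact} we prove the following.

\begin{theorem}\label{thm:contact}
Let $A$ and $B$ be convex bodies, where $B$ has the URTC property. If every finite set compatible with $A$ has an embedding, then there is a linear map $T$ with $\norm{Tx}{B}=\norm{x}{A}$ for all $x\in\R^2$.
\end{theorem}

In Section~\ref{sec:int} we show that intersection graphs supply such embeddings.

\begin{theorem}\label{thm:int}
Let $A$ and $B$ be any convex bodies with $I(A)\subseteq I(B)$. Then every finite set compatible with $A$ has an embedding whose image is compatible with $B$.
\end{theorem}

\section{Sufficiency of the Condition of Theorem~\ref{thm:main}}\label{sec:suff}

This direction is standard and holds for all convex bodies.

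\begin{lemma}\label{lem:suff}
The condition of Theorem~\ref{thm:main} holds if and only if there is a linear map $T$ with $\norm{Tx}{B}=\norm{x}{A}$ for all $x\in\R^2$. In that case $I(A)=I(B)$, $U(A)=U(B)$, and $C(A)=C(B)$.
\end{lemma}

\begin{proof}
Let $e$ be a Euclidean unit vector. By convexity, $A$ contains a segment of length $\lambda$ parallel to $e$ exactly when $\lambda e\in A-A$, so the longest such segment has length $1/\norm{e}{A}$. A body $B'=M(B)$ as in the condition contains segments in all directions, so $M$ is invertible. The condition therefore says that $\norm{x}{A}=\norm{x}{M(B)}=\norm{M^{-1}x}{B}$ for some invertible linear map $M$ and all $x$. As any $T$ as in the lemma is invertible, this proves the first claim. The second follows from~\eqref{eq:dictionary} by applying $T$ and $T^{-1}$ to point sets.
\end{proof}

\section{Reducing to Embeddings}\label{sec:reduce}

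\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is part of Lemma~\ref{lem:suff}. For necessity, let $P$ be a finite set compatible with $A$. Its contact graph belongs to both $C(A)$ and $U(A)$. If $C(A)\subseteq C(B)$ or $U(A)\subseteq U(B)$, a realization of this graph by translates of $B$ is an embedding of $P$. If $I(A)\subseteq I(B)$, then $P$ has an embedding by Theorem~\ref{thm:int}. In each case Theorem~\ref{thm:contact} applies, and Lemma~\ref{lem:suff} gives the condition.
\end{proof}

\begin{remark}
As in~\cite{aakr}, our graphs are defined by \emph{sets} of translates. Allowing repeated translates would affect only the injectivity of the map obtained from $U(A)\subseteq U(B)$. To restore it, first add to $P$ the points $p+(p-q)/\norm{p-q}{A}$ for all distinct $p,q\in P$. In the unit distance graph of the enlarged set, such a point is adjacent to $p$ but not to $q$, so no realization can identify $p$ and $q$.
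\end{remark}

\section{Necessity for Contact and Unit Distance Graphs}\label{sec:contact}

In this section we prove Theorem~\ref{thm:contact}. An embedding must be affine on a cross made of two beams. A long beam touching both arms of the cross then shows that this affine map nearly preserves length in the direction of the beam.

\subsection{Properties of Beams}

For every $u$ with $\norm{u}{A}=1$ there is a $v$ with
\begin{equation}\label{eq:triangle}
\norm{u}{A}=\norm{v}{A}=\norm{u-v}{A}=1,
\end{equation}
because $\norm{u-v}{A}$ goes continuously from $0$ to $2$ as $v$ moves along the unit circle from $u$ to $-u$. Such $u$ and $v$ are linearly independent, since $v=\pm u$ is excluded.

\begin{definition}[Beam]
Let $u,v$ satisfy~\eqref{eq:triangle}, let $z\in\R^2$, and let $n\ge1$ be an integer. The set of points $z+iu$ and $z+iu+v$ for $i=0,\dots,n$ is a \emph{beam} with \emph{direction} $u$ and \emph{offset} $v$.
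\end{definition}

\begin{lemma}\label{lem:beam}
Let $u,v$ satisfy~\eqref{eq:triangle}, and let $S$ be a beam with direction $u$ and offset $v$.
\begin{enumerate}
\item[(a)] The lattice $\Z u+\Z v$, and hence also $S$, is compatible with $A$.
\item[(b)] If $B$ has the URTC property, then every embedding $g$ of $S$ is the restriction of an affine map, whose linear part $R$ satisfies $\norm{Ru}{B}=\norm{Rv}{B}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $iu+jv$ with integers $(i,j)\neq(0,0)$. If $|i|\ne|j|$, its norm is at least $\bigl||i|-|j|\bigr|\ge1$. Otherwise it is a non-zero integer multiple of $u-v$ or of $u+v=2u-(u-v)$, and both have norm at least $1$.

(b) List $S$ in zigzag order, as $x_{2i}=z+iu$ and $x_{2i+1}=z+iu+v$. Any three consecutive points have pairwise distance $1$, and $x_i+x_{i+3}=x_{i+1}+x_{i+2}$. The points $g(x_{i+1})$ and $g(x_{i+2})$ are thus at distance $1$, and $g(x_i)$ and $g(x_{i+3})$ are distinct points at distance $1$ from both. The URTC property gives
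\[
g(x_i)+g(x_{i+3})=g(x_{i+1})+g(x_{i+2}).
\]
By induction, $g$ coincides with the affine map that agrees with it at $x_0,x_1,x_2$. Finally, $Ru=g(x_2)-g(x_0)$ and $Rv=g(x_1)-g(x_0)$ have norm $1$.
\end{proof}

\subsection{Establishing Necessity}

Choose coordinates in which the pair $e_1=(1,0)$, $e_2=(0,1)$ satisfies~\eqref{eq:triangle}. Our cross consists of the two arms
\[
H=\Z\times\{0,1\}\qquad\text{and}\qquad V=\{0,1\}\times\Z .
\]
We now lean a beam against both arms, like a ladder standing on a floor and resting against a wall; see Figure~\ref{fig:cross}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[line width=5pt,gray!45] (-6,0)--(4.5,0);
\draw[line width=5pt,gray!45] (0,-0.9)--(0,4.3);
\draw[line width=4pt] (-1.3,0.19)--(-0.17,1.1);
\draw[line width=4pt] (2.6,0.18)--(0.18,2.4);
\draw[line width=4pt] (-5.2,0.19)--(-0.17,3.6);
\node at (4.9,0) {$H$};
\node at (0.5,4.1) {$V$};
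\node at (-1.15,1.0) {$S_1$};
\node at (1.85,1.65) {$S_2$};
\node at (-3.1,2.3) {$S_3$};
\node at (-5.2,-0.5) {$p_3'$};
\node at (0.55,3.45) {$q_3'$};
\end{tikzpicture}
\caption{A schematic picture of the cross and three beams. Each thick line stands for two rows of points.}
\label{fig:cross}
\end{figure}

\begin{lemma}\label{lem:ladder}
Let $u=(a,b)$ satisfy $\norm{u}{A}=1$ and $ab\ne0$. There are beams $S$ with direction $u$, arbitrarily far from the origin, such that $d_A(S,H)=d_A(S,V)=1$.
\end{lemma}

\begin{proof}
Fix an offset $v$ and a large integer $n$. For $(s,t)\in[0,n]^2$, let $S(s,t)$ be the beam consisting of the points $z_i$ and $z_i+v$, where
\[
z_i=\bigl((i-n-s)a,\ (i+t)b\bigr),\qquad i=0,\dots,n.
\]
The functions $F(s,t)=d_A(S(s,t),V)-1$ and $G(s,t)=d_A(S(s,t),H)-1$ are continuous.

If $s=0$, then $z_n$ lies on the second axis and hence within distance $1/2$ of $V$, so $F<0$. If $s=n$, the first coordinate of every $z_i$ has absolute value at least $n|a|$, so $F>0$ provided $n$ is large. In the same way, $G<0$ for $t=0$, where $z_0$ lies on the first axis, and $G>0$ for $t=n$. By the Poincar\'e--Miranda theorem, some $S=S(s,t)$ has $d_A(S,H)=d_A(S,V)=1$.

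The coordinates $(x,y)$ of each $z_i$ satisfy $|x/a|+|y/b|=n+s+t\ge n$, so the distance from $S$ to the origin tends to infinity with $n$.
\end{proof}

\begin{construction}[$P_k$]
Let $u_1,u_2,\dots$ be a sequence that is dense in the unit circle of $\norm{\cdot}{A}$ and avoids the axes. Using Lemma~\ref{lem:ladder}, choose successively beams $S_j$ with direction $u_j$ such that $S_j$ is at distance exactly $1$ from each of $H$ and $V$, more than $1$ from the earlier beams, and more than $j$ from the origin. Pick $p_j,q_j\in S_j$, $p_j'\in H$, and $q_j'\in V$ with
\[
\norm{p_j-p_j'}{A}=\norm{q_j-q_j'}{A}=1.
\]
Let $P_k$ consist of $S_1,\dots,S_k$ and $(H\cup V)\cap[-N,N]^2$, where the integer $N\ge1$ is so large that $p_j'$ and $q_j'$ are included for all $j\le k$. The set $P_k$ is finite, and by Lemma~\ref{lem:beam}(a) it is compatible with $A$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
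Let $v_j$ be the offset of $S_j$, and write $p_j-q_j=m_ju_j+\delta_jv_j$ with $m_j\in\Z$ and $\delta_j\in\{-1,0,1\}$. The vector $w_j=p_j'-q_j'$ then satisfies
\begin{equation}\label{eq:A}
\norm{w_j-m_ju_j}{A}\le3 .
\end{equation}
As $j\to\infty$, the point $p_j'$ goes to infinity within $H$, while the first coordinate of $q_j'$ is $0$ or $1$. Hence $\norm{w_j}{A}\to\infty$, and so $|m_j|\to\infty$.

Let $g$ be an embedding of $P_k$. The parts of $H$ and $V$ in $[-N,N]^2$ are two beams, both containing $0$, $e_1$, and $e_2$. By Lemma~\ref{lem:beam}(b), $g$ agrees on their union with a single affine map, whose linear part $T_k$ satisfies $\norm{T_ke_1}{B}=\norm{T_ke_2}{B}=1$. For $j\le k$, the same lemma applied to $S_j$ shows that $\norm{g(p_j)-g(q_j)}{B}$ differs from $|m_j|$ by at most $1$. Moreover, $T_kw_j=g(p_j')-g(q_j')$, and $g(p_j')$ and $g(q_j')$ are at distance $1$ from $g(p_j)$ and $g(q_j)$, respectively. Therefore
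\begin{equation}\label{eq:B}
\bigl|\norm{T_kw_j}{B}-|m_j|\bigr|\le3\qquad\text{for } j\le k.
\end{equation}

The maps $T_k$ are bounded, so a subsequence converges to a linear map $T$, and~\eqref{eq:B} holds with $T$ in place of $T_k$ for every $j$. Now let $\norm{u}{A}=1$, and let $j\to\infty$ along a subsequence with $u_j\to u$. Dividing~\eqref{eq:A} and~\eqref{eq:B} by $|m_j|$ gives $w_j/m_j\to u$ and $\norm{T(w_j/m_j)}{B}\to1$. Thus $\norm{Tu}{B}=1$, and the theorem follows by homogeneity.
\end{proof}

\section{Intersection Graphs}\label{sec:int}

It remains to prove Theorem~\ref{thm:int}. An edge of an intersection graph bounds a distance only from above, so we need a matching lower bound for touching pairs. We take many slightly shifted copies of the point set. In any realization, two of the copies must be drawn almost on top of each other, and the non-edges between these two copies give the lower bound.

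\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $P$ be finite and compatible with $A$. We may assume that its contact graph is connected, since the components can be embedded separately and their images moved far apart.

We first choose the direction of the shifts. For distinct $p,q\in P$, a supporting line of the unit ball gives a linear functional $\ell_{pq}$ with $\ell_{pq}(x)\le\norm{x}{A}$ for all $x$ and $\ell_{pq}(p-q)=\norm{p-q}{A}\ge1$. Choose $w$ with $\norm{w}{A}=1$ outside the kernels of these finitely many functionals. For all distinct $p,q\in P$ and all real $r\ne0$,
\begin{equation}\label{eq:shift}
\max\bigl\{\norm{p-q+rw}{A},\ \norm{p-q-rw}{A}\bigr\}\ \ge\ \ell_{pq}(p-q)+|r\,\ell_{pq}(w)|\ >\ 1 .
\end{equation}

Let $\eps>0$, and partition $B-B$ into finitely many sets, say $m$, each of diameter at most $\eps$ in $\norm{\cdot}{B}$. Let $J\subset[0,1]$ be a finite set with more than $m^{|P|}$ elements, including $0$, and put
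\[
X=\{p+tw\mid p\in P,\ t\in J\}.
\]
Since $I(A)\subseteq I(B)$, there is a map $f\colon X\to\R^2$ such that
\[
\norm{f(x)-f(y)}{B}\le1\iff\norm{x-y}{A}\le1\qquad\text{for all }x,y\in X.
\]
Write $f_t(p)=f(p+tw)$. Each vector $f_t(p)-f_0(p)$ lies in $B-B$, because $\norm{tw}{A}\le1$. By the pigeonhole principle, there are distinct $s,t\in J$ such that, for every $p\in P$, the vectors $f_s(p)-f_0(p)$ and $f_t(p)-f_0(p)$ lie in the same part. Thus
\[
\norm{f_s(p)-f_t(p)}{B}\le\eps\qquad\text{for all }p\in P.
\]
For distinct $p,q\in P$, inequality~\eqref{eq:shift} with $r=s-t$ shows that $\norm{f_s(p)-f_t(q)}{B}>1$ or $\norm{f_t(p)-f_s(q)}{B}>1$. In either case the map $g_\eps=f_t$ satisfies
\begin{equation}\label{eq:lower}
\norm{g_\eps(p)-g_\eps(q)}{B}>1-\eps\qquad\text{whenever }p\ne q .
\end{equation}
Since shifting $P$ by $tw$ preserves distances, we also have
\begin{equation}\label{eq:upper}
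\norm{g_\eps(p)-g_\eps(q)}{B}\le1\qquad\text{whenever }\norm{p-q}{A}=1 .
\end{equation}

Translate each $g_\eps$ so that it sends a fixed point of $P$ to the origin. By~\eqref{eq:upper} and connectivity, all values then have norm at most $|P|$, so $g_\eps$ converges to a map $g$ along some sequence $\eps\to0$. By~\eqref{eq:lower}, distinct points of $P$ have images under $g$ at distance at least $1$. By~\eqref{eq:upper}, this distance is exactly $1$ when $\norm{p-q}{A}=1$. Hence $g$ is an embedding whose image is compatible with $B$.
\end{proof}

\end{document}
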